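\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{ourclaim}[theorem]{Claim}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\EQUIV}{\mathrm{EQUIV}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\IMP}{\mbox{\rm ISO-IMP}}
\newcommand{\GI}{\mathrm{GI}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\PNP}{\mathrm{P}^{\mathrm{NP}}_{||}}
\newcommand{\CeqP}{\mathrm{C}_{=}\mathrm{P}}
\newcommand{\inv}{\langle\Gamma\rangle}

\title{Equivalence and Isomorphism for Constraint Satisfaction over All Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A constraint language is a finite set of relations over a finite domain. B\"ohler, Hemaspaandra, Reith, and Vollmer classified the equivalence problem for languages over two elements. We extend their dichotomy to every finite domain: equivalence is in P or coNP-complete, according to a decidable criterion on the polymorphisms of the language.

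We also classify isomorphism over every finite domain. It is in P, equivalent to graph isomorphism, or coNP-hard, again by decidable criteria. For Boolean languages, and for languages containing all unary relations, the coNP-hard problems are all many-one equivalent and are complete for parallel access to NP under randomized reductions. Deterministic NP-hardness would imply $\mathrm{NP}\subseteq\CeqP$. The same construction proves a conjecture of Bauland and Hemaspaandra on isomorphic implication.
\end{abstract}

\section{Introduction}

Schaefer~\cite{Sch78} proved that satisfiability for a fixed finite set of Boolean constraints is always in P or NP-complete. Feder and Vardi~\cite{FV98} conjectured the same for every finite domain, and Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20} proved their conjecture in 2017.

B\"ohler, Hemaspaandra, Reith, and Vollmer~\cite{BHRV02} studied how hard it is to compare two Boolean instances. They showed that equivalence is in P if the language is Schaefer (Horn, anti-Horn, bijunctive, or affine) and is coNP-complete otherwise. For isomorphism, that is, equivalence after a renaming of variables, they later obtained three cases~\cite{BHRV04}. The problem is in P for 2-affine languages and equivalent to graph isomorphism (GI) for the other Schaefer languages. For the remaining languages it is coNP-hard, GI-hard, and in $\PNP$, the class of problems solvable with parallel queries to NP. Bauland and Hemaspaandra~\cite{BH05} considered isomorphic implication. They proved it $\PNP$-complete for some non-Schaefer languages and conjectured this for all of them.

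Less is known over larger domains. Nordh~\cite{Nor05} treated equations over finite groups. Bova, Chen, and Valeriote~\cite{BCV12,BCV13} compared formulas with existential quantifiers, which leads to different problems. Ham and Jackson~\cite{HJ16} studied the recognition of instances without implied constraints. They showed it tractable if satisfiability with all singleton relations added is tractable, and NP-complete if the language has no weak near-unanimity polymorphism. Many languages satisfy neither hypothesis. A recent preprint~\cite{IMP26} gives a dichotomy for ideal membership, where one asks whether a polynomial of bounded degree vanishes on all solutions. Its queries differ from ours, which come from the language itself, but its method may overlap with that of Section~\ref{s:equiv}.

Our first result (Theorem~\ref{t:equiv}) is the equivalence dichotomy for all finite domains. It is a short deduction from the theorem of Bulatov and Zhuk, although the dividing line is neither that of satisfiability nor that of satisfiability with singletons. Our second result (Theorem~\ref{t:iso}) extends the isomorphism trichotomy of~\cite{BHRV04} to all finite domains. The main task there is to locate the border between P and GI.

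One would like the third case of the trichotomy to read ``$\PNP$-complete.'' Section~\ref{s:hard} examines this statement, which goes beyond~\cite{BHRV04} even for two elements. We prove it under randomized reductions for Boolean languages and for languages with all unary relations, and we obtain the conjecture of~\cite{BH05} along the way (Theorem~\ref{t:hard}). There are obstacles to going further. Removing the randomness would prove an inclusion that fails relative to an oracle (Theorem~\ref{t:ceqp}). For general languages the statement is false unless the polynomial hierarchy collapses (Proposition~\ref{p:example}). We do not determine exactly which general languages have a $\PNP$-hard isomorphism problem.

\section{Constraint Satisfaction Problems over Finite Domains}

Throughout, $D$ is a finite set with at least two elements. Reductions are polynomial-time many-one unless stated otherwise.

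\begin{definition}\rm
\begin{enumerate}
\item A \emph{language} $\Gamma$ is a finite set of relations of positive arity on $D$.
\item An \emph{atom} (or constraint application) is an expression $R(x_1,\dots,x_k)$ with $R\in\Gamma$. Its variables need not be distinct.
\item An \emph{instance} $S$ over a finite set $X$ of variables is a set of atoms with variables in $X$. Its set of solutions is $\Sol(S)\subseteq D^X$. We write $S\models U$ if $\Sol(S)\subseteq\Sol(U)$, and $S\equiv U$ if the two sets are equal.
\item $\CSP(\Gamma)$ is the problem of deciding whether $\Sol(S)\neq\emptyset$.
\end{enumerate}
\end{definition}

Substituting constants into the relations of $\Gamma$ yields another finite language, where an atom without variables counts as a full or empty unary relation. Hence our theorems also cover the problems ``with constants'' of~\cite{BHRV02}.

\begin{definition}\rm
\begin{enumerate}
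\item An operation $f\colon D^n\to D$ \emph{preserves} a relation $R$ if applying $f$ coordinatewise to $n$ tuples of $R$ always gives a tuple of $R$. A \emph{polymorphism} of $\Gamma$ preserves all its relations. Unary polymorphisms are \emph{endomorphisms}, and bijective ones are \emph{automorphisms}.
\item An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$. It is a \emph{weak near-unanimity operation} (WNU) if $n\geq2$ and
\[f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y).\]
A WNU need not be idempotent. A \emph{majority} operation is a ternary WNU with $f(y,x,x)=x$.
\item $\inv$ is the set of relations preserved by all idempotent polymorphisms of $\Gamma$.
\end{enumerate}
\end{definition}

The set $\inv$ contains $\Gamma$, equality, and all singletons, and it is closed under conjunction and existential quantification. We use the following known results.

\begin{theorem}[Bulatov~\cite{Bul17}, Zhuk~\cite{Zhu20}]\label{t:bz}
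If $\Gamma$ has a WNU polymorphism, then $\CSP(\Gamma)$ is in {\rm P}. Otherwise it is {\rm NP}-complete.
\end{theorem}

\begin{proposition}\label{p:known}
\begin{enumerate}
\item {\rm \cite{BP75}} A relation preserved by a majority operation contains every tuple whose projections onto at most two coordinates lie in the corresponding projections of the relation.
\item {\rm \cite{Post41,Sch78}} A Schaefer language has an idempotent WNU polymorphism. Every polymorphism of a non-Schaefer Boolean language depends on at most one argument.
\item {\rm \cite{MM08,Zhu21}} It is decidable whether $\Gamma$ has a WNU polymorphism. If $\Gamma$ contains all singletons and has none, then there are a set $A\subseteq D$ and an equivalence relation $\theta$ on $A$ with at least two classes such that every polymorphism preserves $A$ and $\theta$ and acts on $A/\theta$ as a projection.
\end{enumerate}
\end{proposition}

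\section{The Equivalence Problem over Finite Domains}\label{s:equiv}

\begin{definition}\rm
\begin{enumerate}
\item $\EQUIV(\Gamma)$ is the problem of deciding, for instances $S$ and $U$ over $X$, whether $S\equiv U$.
\item $\Gamma$ is \emph{separable} if for every $R\in\Gamma$ and every tuple $a\notin R$ of the same arity, some WNU polymorphism $w$ of $\Gamma$ satisfies $w(a,\dots,a)\notin R$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:equiv}
Let $\Gamma$ be a language over any finite domain. If $\Gamma$ is separable, then $\EQUIV(\Gamma)$ is in {\rm P}. Otherwise it is {\rm coNP}-complete.
\end{theorem}

We first restate the criterion. Call a tuple $a\notin R$ \emph{extremal} for $R$ if, for every endomorphism $e$ with $e(a)\notin R$, some endomorphism maps $e(a)$ back to $a$. These are the maximal elements of a finite preorder, so every tuple outside $R$ is mapped to an extremal one by some endomorphism. For $a=(a_1,\dots,a_k)$, let $\Gamma_a=\Gamma\cup\{\{a_1\},\dots,\{a_k\}\}$.

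\begin{lemma}\label{l:extremal}
$\Gamma$ is separable if and only if $\Gamma_a$ has a WNU polymorphism for every $R\in\Gamma$ and every $a$ extremal for $R$. In particular, separability is decidable.
\end{lemma}

\begin{proof}
Let $\Gamma$ be separable and $a$ extremal for $R$. Choose a WNU polymorphism $w$ with $w(a,\dots,a)\notin R$. The map $d\mapsto w(d,\dots,d)$ is an endomorphism, so some endomorphism $e$ sends $w(a,\dots,a)$ to $a$. Then $e\circ w$ is a WNU polymorphism of $\Gamma_a$.

Conversely, let $a\notin R$. Choose an endomorphism $e$ with $e(a)$ extremal, and a WNU polymorphism $w$ of $\Gamma_{e(a)}$. Then $w(e(x_1),\dots,e(x_n))$ is a WNU polymorphism of $\Gamma$ that sends $(a,\dots,a)$ to $e(a)\notin R$.
\qed
\end{proof}

The easy half of the theorem follows.

\begin{ourclaim}\label{c:easy}
If $\Gamma$ is separable, then one can decide in polynomial time whether an instance $S$ implies an atom $R(x_1,\dots,x_k)$.
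\end{ourclaim}

\begin{proof}
Endomorphisms map solutions to solutions. So the atom fails in some solution if and only if some solution sends $(x_1,\dots,x_k)$ to an extremal tuple $a$. For each of the constantly many such $a$, this is an instance of $\CSP(\Gamma_a)$. That problem is in P by Lemma~\ref{l:extremal} and Theorem~\ref{t:bz}.
\qed
\end{proof}

For the hard half we adapt the method for adding constants to a core~\cite{BJK05}.

\begin{ourclaim}\label{c:hard}
If $\Gamma$ is not separable, then it is {\rm coNP}-hard to decide whether an instance implies an atom.
\end{ourclaim}

\begin{proof}
Choose $a$ extremal for $R\in\Gamma$ such that $\Gamma_a$ has no WNU polymorphism. Then $\CSP(\Gamma_a)$ is NP-complete. Let $I$ be an instance of it. We may assume that no variable is pinned to two different values by the added singletons.

Introduce a new variable $c_d$ for each $d\in D$. Replace each variable pinned to $d$ by $c_d$, and delete the pinning atoms. Add $Q(c_{b_1},\dots,c_{b_r})$ for all $Q\in\Gamma$ and $b\in Q$. Call the result $S$, and let $A=R(c_{a_1},\dots,c_{a_k})$.

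A solution of $I$ gives a solution of $S$ with $c_d=d$ for all $d$, and this solution violates $A$. Conversely, let $h$ solve $S$ and violate $A$. Then $e(d)=h(c_d)$ is an endomorphism with $e(a)\notin R$. Choose an endomorphism $e'$ with $e'(e(a))=a$. The solution $e'\circ h$ sends each $c_{a_i}$ to $a_i$, so it yields a solution of $I$. Thus $S\models A$ if and only if $I$ is unsatisfiable.
\qed
\end{proof}

Two instances are equivalent exactly when each implies all atoms of the other. Moreover, $S\models A$ exactly when $S\equiv S\cup\{A\}$, and $\EQUIV(\Gamma)$ is clearly in coNP. This proves Theorem~\ref{t:equiv}.

A language with an idempotent WNU polymorphism is separable. For a non-Schaefer Boolean language, all WNU polymorphisms are constant by Proposition~\ref{p:known}, and such a polymorphism maps every tuple into every nonempty relation. So over $\{0,1\}$, separable means Schaefer, and we recover~\cite{BHRV02}.

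Over larger domains idempotence is not necessary. Consider the edge relation of the 6-cycle. Every non-edge remains a non-edge under a suitable retraction onto a path, and paths have majority polymorphisms. Hence equivalence is in P, although satisfiability with singletons is NP-complete~\cite{FHH99}.

\section{The Isomorphism Problem over Finite Domains}\label{s:iso}

For a permutation $\pi$ of $X$, let $\pi(S)$ be $S$ with its variables renamed by $\pi$. For an assignment $h$, put $\pi h=h\circ\pi^{-1}$.

\begin{definition}\rm
\begin{enumerate}
\item $\ISO(\Gamma)$ is the problem of deciding, for instances $S$ and $U$ over $X$, whether $\pi(S)\equiv U$ for some permutation $\pi$. In that case we write $S\cong U$.
\item $\Gamma$ is \emph{tree-like} if the following conditions hold.
\begin{description}
\item[(T1)] $\Gamma$ has a majority polymorphism.
\item[(T2)] Every binary $T\in\inv$ is \emph{rectangular}: if $(a,b),(a',b),(a,b')\in T$, then $(a',b')\in T$.
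\item[(T3)] Any two equivalence relations in $\inv$ on the same subset of $D$ are comparable under inclusion.
\end{description}
\end{enumerate}
\end{definition}

In reductions we allow $S$ and $U$ to have different variable sets. If these have the same size we rename one of them, and otherwise we output a fixed negative instance.

The three conditions are decidable, since membership of $T$ in $\inv$ depends only on the polymorphisms of arity $|T|$. By (T1), tree-like languages are separable.

\begin{theorem}\label{t:iso}
Let $\Gamma$ be a language over any finite domain.
\begin{enumerate}
\item If $\Gamma$ is tree-like, then $\ISO(\Gamma)$ is in {\rm P}.
\item If $\Gamma$ is separable but not tree-like, then $\ISO(\Gamma)$ is many-one equivalent to $\GI$.
\item If $\Gamma$ is not separable, then $\ISO(\Gamma)$ is {\rm coNP}-hard, $\GI$-hard, and in $\PNP$.
\end{enumerate}
\end{theorem}

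Over $\{0,1\}$, condition (T3) is automatic, and (T1) and (T2) say that $\Gamma$ is 2-affine. In general (T3) is needed. The relations ``same first bit'' and ``same second bit'' on $\{0,1\}^2$ satisfy (T1) and (T2) but not (T3).

Three of the bounds follow as in~\cite{BHRV02}. Let the \emph{normal form} $\widehat S$ be the set of all atoms over $X$ implied by $S$. Then $\pi(S)\equiv U$ if and only if $\pi(\widehat S)=\widehat U$. The existence of such a $\pi$ is an isomorphism question for explicit relational structures, and it reduces to GI by the encoding in~\cite{BHRV02}. For separable $\Gamma$, Claim~\ref{c:easy} computes the normal forms in polynomial time. For any $\Gamma$, one round of NP queries computes them and a second round decides isomorphism, which gives the $\PNP$ bound~\cite{BuHa91}. Finally, isomorphic instances have equally many solutions. So $S\cong S\cup\{A\}$ if and only if $S\models A$, and Claim~\ref{c:hard} gives coNP-hardness.

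It remains to prove GI-hardness for languages that are not tree-like, and to give an algorithm for those that are. We begin with the lower bound.

A \emph{matrix} $M$ has entries in $D$ and at least one row. We treat its columns as variables and its rows as assignments; distinct columns may have the same entries. Let $S(M)$ be the set of atoms satisfied by every row. This instance is its own normal form. Our first lemma lets us color the columns.

\begin{lemma}\label{l:twins}
Let the columns of matrices $M_1$ and $M_2$ be colored by nonnegative integers, and let $N$ exceed the number of columns of each. Obtain $M_i^+$ by replacing each column of color $j$ by $N^j$ copies. If $S(M_1^+)\cong S(M_2^+)$, then some color-preserving bijection of columns maps $S(M_1)$ onto $S(M_2)$.
\end{lemma}

\begin{proof}
Call two variables of an instance \emph{twins} if exchanging one for the other at a single position of an atom never changes whether the atom belongs to the instance. This is an equivalence relation, and membership of an atom depends only on the classes of its variables.

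A twin class of $S(M_i^+)$ consists of all copies of the members of a twin class of $S(M_i)$. Its size is $\sum_j n_jN^j$, where $n_j<N$ counts the members of color $j$. So the size determines every $n_j$. Since both instances are in normal form, an isomorphism maps atoms onto atoms. It therefore matches twin classes with the same numbers $n_j$. Any color-preserving bijection that respects this matching maps $S(M_1)$ onto $S(M_2)$.
\qed
\end{proof}

The second lemma is the standard construction from~\cite{Gei68}. Call a nonempty relation \emph{proper} if no coordinate is constant on it and no two coordinates agree on all of it.

\begin{lemma}\label{l:define}
For every proper $T\in\inv$ there is an instance $\Phi_T(\bar x,\bar c,\bar z)$ of $\Gamma$, with $\bar c=(c_d)_{d\in D}$, such that $t\in T$ if and only if $\Phi_T$ has a solution with $\bar x=t$ and $c_d=d$ for all $d$.
\end{lemma}

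\begin{proof}
Let $T=\{t_1,\dots,t_m\}$. Take $D^m$ as the set of variables, and include all atoms that hold coordinatewise. The solutions are the $m$-ary polymorphisms. Put $c_d=(d,\dots,d)$ and $x_i=(t_1[i],\dots,t_m[i])$. These variables are distinct because $T$ is proper. A solution with $c_d=d$ for all $d$ is an idempotent polymorphism, so it maps $\bar x$ into $T$. The $j$th projection maps $\bar x$ to $t_j$.
\qed
\end{proof}

\begin{theorem}\label{t:gihard}
If $\Gamma$ is not tree-like, then $\ISO(\Gamma)$ is $\GI$-hard.
\end{theorem}

\begin{proof}
We reduce from side-preserving isomorphism of nonempty bipartite graphs without isolated vertices. This problem is GI-complete, as one sees by taking incidence graphs. Let $G$ have sides $L,L'$ and edge set $E$. We first construct a matrix from which $G$ can be recovered using one or two proper relations in $\inv$. Columns named $x$, $y$, and $z$ receive three different colors.

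\smallskip\noindent
\textbf{Case 1: (T1) fails.} Let $\Lambda\subseteq D^3$ be the set of triples with at most two distinct entries, and let $\mu\colon\Lambda\to D$ give the majority value. The restrictions to $\Lambda$ of the idempotent ternary polymorphisms form a relation $P\subseteq D^\Lambda$ in $\inv$, and $\mu\notin P$. On any two triples, $\mu$ agrees with one of the three projections. Hence a minimal set $J\subseteq\Lambda$ with $\mu|_J\notin P|_J$ has at least three elements.

In $P|_J$, fix all but three coordinates to their values under $\mu$. By the minimality of $J$, this gives a ternary $T\in\inv$ with
\[(a_1,a_2,a_3)\notin T,\qquad (b_1,a_2,a_3),\ (a_1,b_2,a_3),\ (a_1,a_2,b_3)\in T\]
for some elements $a_i\neq b_i$. These three tuples show that $T$ is proper.

Use columns $x_u$ ($u\in L$), $y_v$ ($v\in L'$), and $z_e$ ($e\in E$), and one row for each vertex $r$. In row $r$, put
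\[
x_u=\begin{cases}b_1&u=r\\a_1&u\neq r\end{cases}\qquad
y_v=\begin{cases}b_2&v=r\\a_2&v\neq r\end{cases}\qquad
z_e=\begin{cases}a_3&r\in e\\b_3&r\notin e.\end{cases}
\]
If $e=uv$, then every row gives $(x_u,y_v,z_e)$ one of the three listed members of $T$. Otherwise, the row of an endpoint of $e$ outside $\{u,v\}$ gives it the value $(a_1,a_2,a_3)$. So $T(x_u,y_v,z_e)$ holds in all rows if and only if $e=uv$.

\smallskip\noindent
\textbf{Case 2: (T2) fails.} Let $(a,b),(a',b),(a,b')\in T$ and $(a',b')\notin T$. Then $T$ is proper. Use columns $x_u$ and $y_v$. One row sets all $x_u$ to $a$ and all $y_v$ to $b$. For each non-edge $(u,v)\in L\times L'$, add the row obtained from this one by setting $x_u=a'$ and $y_v=b'$. Then $T(x_u,y_v)$ holds in all rows if and only if $uv\in E$.

\smallskip\noindent
\textbf{Case 3: (T3) fails.} Let $\alpha,\beta\in\inv$ be equivalence relations on one set, with $(a,b)\in\alpha\setminus\beta$ and $(a',b')\in\beta\setminus\alpha$. Both are proper. Use columns $z_e$ and one row for each vertex $r$. For $r\in L$, put $z_e=b'$ if $r\in e$ and $z_e=a'$ otherwise. For $r\in L'$, put $z_e=b$ if $r\in e$ and $z_e=a$ otherwise. Then $\alpha(z_e,z_f)$ holds in all rows if and only if $e$ and $f$ have the same endpoint in $L$. The same is true for $\beta$ and $L'$. These two partitions of $E$ determine $G$.

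\smallskip
In every case, extend the matrix as follows. For each $d\in D$, add a column $c_d$ with constant entry $d$ and a color of its own. Next consider each relation $T$ used in the case, and each tuple $\tau$ of original columns that satisfies $T$ in all rows. Add columns for the variables $\bar z$ of $\Phi_T$. Fill them in each row with a witness from Lemma~\ref{l:define}, chosen as a fixed function of the value of $\tau$ in that row. All witness columns receive one further color. Call the resulting matrix $M_G$.

A tuple $\tau$ of original columns satisfies $T$ in all rows if and only if $\Phi_T(\tau,\bar c,\bar z)\subseteq S(M_G)$ for some tuple $\bar z$ of columns. One direction holds by construction, and the other by Lemma~\ref{l:define} applied to each row. Hence a color-preserving bijection from $S(M_G)$ onto $S(M_H)$ preserves these relations on the original columns, and so $G\cong H$.

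Conversely, an isomorphism from $G$ to $H$ induces bijections of rows and of colored columns that carry $M_G$ to $M_H$. With Lemma~\ref{l:twins} we conclude that $G\cong H$ if and only if $S(M_G^+)\cong S(M_H^+)$. The number of colors is constant, so these instances can be computed in polynomial time.
\qed
\end{proof}

The following theorem completes the proof of Theorem~\ref{t:iso}.

\begin{theorem}\label{t:tree}
If $\Gamma$ is tree-like, then $\ISO(\Gamma)$ is in {\rm P}.
\end{theorem}

\begin{proof}
We reduce to isomorphism of graphs of bounded treewidth, which is in P~\cite{Bod90}. By (T1), $\CSP(\Gamma)$ remains in P when all singletons are added. So we can deal with unsatisfiable instances directly. For satisfiable $S$, we can compute the projections $P_x$ and $P_{xy}$ of $\Sol(S)$ onto one and two variables. They lie in $\inv$, and they determine $\Sol(S)$ by Proposition~\ref{p:known}.

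Let $\theta\in\inv$ be an equivalence relation on $P_x$. Define the partition $\Pi(x,\theta)$ of $\Sol(S)$ by putting $h$ and $h'$ in the same block when $(h(x),h'(x))\in\theta$. Write $\Pi_x$ for the case where $\theta$ is equality. Let $\mathcal T$ be the set of all these partitions, ordered by refinement. We make two observations.

First, \emph{$\mathcal T$ is a rooted tree.} Its root is the partition with one block. Suppose that $\Pi(x,\theta)$ refines $\Pi(y,\eta)$, so that $h(x)$ determines the $\eta$-class of $h(y)$. Then
\[\theta'=\{(a,a'):\exists b,b'\ \ (a,b)\in P_{xy},\ (a',b')\in P_{xy},\ (b,b')\in\eta\}\]
is an equivalence relation on $P_x$. It lies in $\inv$, and $\Pi(x,\theta')=\Pi(y,\eta)$. By (T3), the members of $\mathcal T$ coarser than $\Pi(x,\theta)$ therefore form a chain.

Second, let $\Pi$ be the nearest common ancestor of $\Pi_x$ and $\Pi_y$, and let $a\in P_x$ and $b\in P_y$. Then \emph{$(a,b)\in P_{xy}$ if and only if the blocks $\{h:h(x)=a\}$ and $\{h:h(y)=b\}$ lie in the same block of $\Pi$.} If $(a,b)\in P_{xy}$, the two blocks intersect, which proves one direction.

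For the other, (T2) gives $P_{xy}=\bigcup_i A_i\times B_i$, where the $A_i$ partition $P_x$ and the $B_i$ partition $P_y$. The corresponding equivalence relations are the two compositions of $P_{xy}$ with its inverse, so they lie in $\inv$. They define the same partition of $\Sol(S)$. This partition is a common ancestor of $\Pi_x$ and $\Pi_y$, so $\Pi$ refines it. If the two blocks lie in one block of $\Pi$, it follows that $(a,b)\in A_i\times B_i$ for some $i$.

Now define a colored graph $G(S)$. Attach each variable $x$ to $\mathcal T$ as a new child of $\Pi_x$. Each node of the resulting tree gets at most $|D|$ \emph{satellites}. These are the pairs $(\Pi,B)$ with $B$ a block of $\Pi$ for a node $\Pi$, and the pairs $(x,a)$ with $a\in P_x$ for a node $x$. We regard $(x,a)$ as the block $\{h:h(x)=a\}$. The graph consists of the tree and the satellites. Each satellite is joined to its node and to the satellite of the parent node whose block contains its own. Colors mark the root and distinguish the four kinds of vertices, and $(x,a)$ also carries the color $a$.

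The graph depends only on $\Sol(S)$, so $S\cong U$ implies $G(S)\cong G(U)$. Conversely, by the second observation, an isomorphism of the graphs restricts to a permutation of the variables that preserves every $P_{xy}$. That permutation is an isomorphism of the instances.

To compute $G(S)$, represent partitions by pairs $(x,\theta)$ and blocks by classes of $\theta$. There are $O(|X|)$ such pairs, and all containments between blocks can be read from the relations $P_{xy}$. Taking each node together with its parent and the satellites of both as a bag gives a tree decomposition with bags of size at most $2|D|+2$. Colors can be replaced by pendant vertices without increasing this bound.
\qed
\end{proof}

\section{The Hard Isomorphism Problems}\label{s:hard}

We now look more closely at the third case of Theorem~\ref{t:iso}.

\begin{definition}\rm
\begin{enumerate}
\item $\IMP(\Gamma)$ is the problem of deciding, for instances $S$ and $U$ over $X$, whether $\pi(S)\models U$ for some permutation $\pi$~\cite{BH05}.
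\item A two-element subset of $D$, written $\{0,1\}$, is a \emph{projective pair} for $\Gamma$ if the following conditions hold.
\begin{description}
\item[(P1)] Some $R\in\Gamma$ contains some but not all tuples over $\{0,1\}$.
\item[(P2)] Every nonconstant polymorphism agrees on tuples over $\{0,1\}$ with $u(x_i)$, for some index $i$ and some automorphism $u$.
\end{description}
\end{enumerate}
\end{definition}

By Proposition~\ref{p:known}, every non-Schaefer Boolean language has a projective pair. So does every non-separable language that contains all unary relations. Indeed, such a language has no WNU polymorphism, and two elements from different classes of $\theta$ in Proposition~\ref{p:known} form a pair on which all polymorphisms are projections.

\begin{theorem}\label{t:hard}
Let $\Gamma$ have a projective pair.
\begin{enumerate}
\item $\ISO(\Delta)$ reduces to $\ISO(\Gamma)$ for every language $\Delta$ over every finite domain.
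\item $\ISO(\Gamma)$ is $\PNP$-complete under randomized polynomial-time reductions with exponentially small error, where errors occur only on positive inputs. If some language in {\rm E} requires SAT-oracle circuits of size $2^{\Omega(n)}$ for almost all $n$, it is $\PNP$-complete under many-one reductions.
\item $\IMP(\Gamma)$ is $\PNP$-complete under many-one reductions.
\end{enumerate}
\end{theorem}

Thus, for Boolean languages and for languages with all unary relations, isomorphism is in P, equivalent to GI, or equivalent to isomorphism of 3CNF formulas. Part~3 includes the conjecture of~\cite{BH05}.

The difficulty is that the usual gadget reductions introduce variables that depend on how an instance is written, and so they do not preserve isomorphism. We avoid this by introducing a variable for every function of boundedly many arguments. Part~1 is the case of a single color in the following lemma.

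\begin{lemma}\label{l:transfer}
Let $\Gamma$ have a projective pair, and let $\Delta$ be any language. Given $\Delta$-instances $S,U$ over $X$ and a coloring of $X$, one can compute in polynomial time $\Gamma$-instances $S',U'$ with these properties.
\begin{enumerate}
\item $S'\cong U'$ if and only if $\pi(S)\equiv U$ for some color-preserving $\pi$.
\item Some renaming of $S'$ implies $U'$ if and only if $\pi(S)\models U$ for some color-preserving $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Boolean conditions.} Let $D'$ be the domain of $\Delta$, and take Boolean variables $Y=\{g_1,g_2\}\cup(X\times D')$. Let $S^\circ$ consist of the following conditions. For each $x$, exactly one variable $(x,d)$ is 1; this encodes a value for $x$. For each atom of $S$, if $g_1=g_2=1$, then the encoded values satisfy the atom. Each condition involves at most $k$ variables, where $k\geq2$ depends only on $\Delta$. Define $U^\circ$ likewise. Give $g_1$ and $g_2$ colors of their own, and color $(x,d)$ by the pair consisting of $d$ and the color of $x$.

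A color-preserving $\pi$ with $\pi(S)\models U$ induces a color-preserving $\sigma$ with $\sigma(S^\circ)\models U^\circ$. Conversely, consider such a $\sigma$. Two distinct variables of $X\times D'$ can both be 1 in a solution exactly when their first components differ. Hence $\sigma$ has the form $(x,d)\mapsto(\pi(x),d)$. Setting $g_1=g_2=1$ gives $\pi(S)\models U$. Both directions also hold with $\equiv$ in place of $\models$.

The solutions with $g_1g_2=0$ also show the following.
\begin{quote}
$(*)$ No two members of $Y\cup\{0,1\}$ agree on all solutions of $S^\circ$.
\end{quote}

\emph{Step 2: the base instance.} Let $V$ be the set of functions $\{0,1\}^Y\to D$ that depend on at most $k$ arguments. Its size $\nu$ is polynomial. Call the constant functions $\mathbf 0,\mathbf 1$ and the coordinate functions $y\in Y$ \emph{special}. Give $\mathbf 0$ and $\mathbf 1$ colors of their own. With $m=|Y|+2$, number the colors so that each special $v$ has a color $\chi(v)\in\{m+1,\dots,2m\}$.

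The variables of $S'$ and $U'$ are $1+\nu\chi(v)$ copies of each special $v$ and one copy of each other $v\in V$. Let $\mathcal B$ consist of all atoms on these variables whose functions satisfy the relation at every point of $\{0,1\}^Y$. Each atom involves boundedly many arguments, so $\mathcal B$ is computable in polynomial time.

Let $h$ solve $\mathcal B$, and select one copy of each function. For $K\subseteq Y$ with $|K|\leq k$, the restriction of $h$ to the functions depending only on $K$ is a polymorphism of arity $2^{|K|}$. All these restrictions share the values $h(\mathbf 0)$ and $h(\mathbf 1)$. If these two values are equal, then (P2) shows that $h$ is constant on the selected copies. Otherwise, (P2) gives an automorphism $u$ and a point $t\in\{0,1\}^Y$ such that
\begin{equation}\label{e:type}
h(v)=u(v(t))\quad\text{for all $\{0,1\}$-valued $v\in V$.}
\end{equation}
Here the local descriptions fit together because $u(0)=h(\mathbf 0)$, $u(1)=h(\mathbf 1)$, and $h(y)$ determines $t(y)$. We call $t$ the \emph{type} of $h$.

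All copies of a special $v$ receive the same value. To see this, choose a $\{0,1\}$-valued $v'\notin\{v,1-v\}$. In both of the above cases,
\[\{h(v),h(1-v)\}=\{h(v'),h(1-v')\}\]
as multisets. So $h(v)$ does not change when we select another copy of $v$. We may therefore regard solutions as functions on $V$.

\emph{Step 3: the conditions.} By (P1), choose $R\in\Gamma$ and tuples $b\in R$ and $b'\notin R$ over $\{0,1\}$. For a condition $C$, let $v_i^C\in V$ take the value $b_i$ where $C$ holds and $b'_i$ elsewhere. Let $S'$ consist of $\mathcal B$ and the atoms $R(v_1^C,v_2^C,\dots)$ for $C\in S^\circ$. Define $U'$ likewise.

A constant solution of $\mathcal B$ satisfies these atoms, since $\mathcal B$ already contains an atom with the relation $R$. By~\eqref{e:type}, a solution of type $t$ satisfies the atom for $C$ exactly when $C$ holds at $t$. So $\Sol(S')$ consists of the constant solutions of $\mathcal B$ and those whose type lies in $\Sol(S^\circ)$. Moreover, evaluation at any point $t$ is a solution of $\mathcal B$ of type $t$. Hence:
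\begin{quote}
$(**)$ The solutions of $S'$ with $h(\mathbf 0)=0$ and $h(\mathbf 1)=1$, restricted to $Y$, are exactly the solutions of $S^\circ$.
\end{quote}
The same holds for $U'$.

\emph{Step 4: correctness.} A color-preserving permutation $\sigma$ of $Y$ induces a permutation of the new variables. This permutation preserves $\mathcal B$ and sends solutions of type $t$ to solutions of type $\sigma t$. It therefore turns an implication or equivalence between $S^\circ$ and $U^\circ$ into one between $S'$ and $U'$.

Conversely, suppose that $\rho(S')\models U'$. Group together the variables that agree on all solutions of $S'$. By $(*)$ and $(**)$, different special functions lie in different groups. The group of a special $v$ has at most $\nu\chi(v)+\nu$ members, and every other group has at most $\nu$.

The copies of a special $v$ agree on all solutions of $U'$, so their preimages under $\rho$ lie in one group. By size, this is the group of a special function $\tau(v)$ with $\chi(\tau(v))\geq\chi(v)$. No group can hold the preimages for two special functions, since $2+2\nu(m+1)>2m\nu+\nu$. So $\tau$ is a permutation of the special functions. As it never decreases colors, it preserves them, and in particular it fixes $\mathbf 0$ and $\mathbf 1$.

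For every solution $h$ of $S'$ and every special $v$, we have $(\rho h)(v)=h(\tau(v))$. By $(**)$, $\tau^{-1}(S^\circ)\models U^\circ$, with equivalence if $\rho(S')\equiv U'$. Step~1 finishes the proof.
\qed
\end{proof}

We turn to the lower bounds. The link between isomorphism and unique satisfiability appears in~\cite{BRS98}, and AND- and OR-functions for unrestricted formulas appear in~\cite{AT00}. Our OR construction is a parity chain in the manner of~\cite{CFI92}.

\medskip\noindent
\emph{Proof of Theorem~\ref{t:hard}, parts 2 and 3.}
The upper bound for $\IMP(\Gamma)$ follows as in~\cite{BH05}: compute $\widehat S$, and then ask whether $U\subseteq\pi(\widehat S)$ for some $\pi$.

For hardness, let $\Delta$ consist of all Boolean relations of arity at most five. Given $\Delta$-instances $S,U$, declare some variables \emph{flippable}. A \emph{shift} is a Boolean vector $v$ that is zero on all other variables. For each flippable $x$, add a variable $x'$ and the atom $x'\neq x$ to both instances. Give each pair $\{x,x'\}$, and each remaining variable, a color of its own. The color-preserving permutations then act on solutions exactly as the shifts do. By Lemma~\ref{l:transfer}, it suffices to prove hardness of deciding whether some shift satisfies $\Sol(S)\oplus v=\Sol(U)$ (for part~2) or $\Sol(S)\oplus v\subseteq\Sol(U)$ (for part~3).

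Let $L\in\PNP$. By~\cite{Wag87,Wag90}, from an input $w$ one can compute 3CNF formulas $\varphi_1,\dots,\varphi_{2m}$ such that the satisfiable ones form an initial segment, whose length is even exactly when $w\in L$. Thus
\begin{equation}\label{e:wagner}
w\in L\iff\text{for all $i$, $\varphi_{2i-1}$ is unsatisfiable or $\varphi_{2i}$ is satisfiable.}
\end{equation}
We take the formulas over disjoint sets of variables.

For part~3, introduce new variables $a_i$. Let $S$ say that $a_i\rightarrow\varphi_{2i-1}$ and that all variables of $\varphi_{2i}$ are 0, for each $i$. Let $U$ say that $a_i\rightarrow\varphi_{2i}$, for each $i$. Only the variables of the formulas $\varphi_{2i}$ are flippable. Then $\Sol(S)\oplus v\subseteq\Sol(U)$ if and only if, for each $i$, either $\varphi_{2i-1}$ is unsatisfiable or $v$ satisfies $\varphi_{2i}$. By~\eqref{e:wagner}, such a shift exists exactly when $w\in L$.

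For part~2, we use the theorem of Valiant and Vazirani~\cite{VV86}. It produces from $\varphi_{2i}$ a random list of polynomially many 3CNF formulas. All are unsatisfiable if $\varphi_{2i}$ is. Otherwise, except with exponentially small probability, one of them has exactly one solution. Under the stated circuit hypothesis, such a list can be computed deterministically~\cite{KvM02}.

Add to this list a 4CNF formula saying ``$z$ and $\varphi_{2i-1}$ hold, or $z$ and all variables of $\varphi_{2i-1}$ are 0,'' where $z$ is new. It has exactly one solution if and only if $\varphi_{2i-1}$ is unsatisfiable. After padding with unsatisfiable formulas and renaming, we have lists $\psi_{i1},\dots,\psi_{i\ell}$ over disjoint variables. Consider the statement
\begin{equation}\label{e:unique}
\text{for every $i$, some $\psi_{ij}$ has exactly one solution.}
\end{equation}
It is always false if $w\notin L$, and it is true with high probability if $w\in L$.

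Introduce variables $s_{ij}$ and $p_{ij}$. Both $S$ and $U$ contain
\begin{itemize}
\item $s_{ij}\vee C$ for every clause $C$ of $\psi_{ij}$,
\item $\neg s_{ij}\vee\neg x$ for every variable $x$ of $\psi_{ij}$, and
\item $p_{ij}=p_{i,j-1}\oplus s_{ij}$ for $j\geq2$.
\end{itemize}
In addition, $S$ contains $p_{i1}=s_{i1}$, and $U$ contains $p_{i1}=\neg s_{i1}$. All variables except the $p_{i\ell}$ are flippable.

In both instances, $s_{ij}$ and the variables of $\psi_{ij}$ range over
\[Z_{ij}=(\{0\}\times\Sol(\psi_{ij}))\cup\{(1,\bar0)\},\]
independently for different $(i,j)$. These values determine the variables $p_{ij}$.

Suppose that $\Sol(S)\oplus v=\Sol(U)$. Then $v$ maps each $Z_{ij}$ onto itself. Fix $i$. We have $p_{i\ell}=\bigoplus_j s_{ij}$ in $S$, the opposite value in $U$, and $v(p_{i\ell})=0$. So $v(s_{ij})=1$ for some $j$. Then $v$ exchanges the two parts of $Z_{ij}$, and hence $\psi_{ij}$ has exactly one solution.

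Conversely, suppose that $\psi_{i,j(i)}$ has the unique solution $y_i$ for every $i$. Let $v$ equal $(1,y_i)$ on the coordinates of $Z_{i,j(i)}$, let $v(p_{ij})=1$ for $j<j(i)$, and let $v$ be zero elsewhere. This shift preserves every $Z_{ij}$ and turns the parity equations of $S$ into those of $U$. So a suitable shift exists exactly when~\eqref{e:unique} holds.
\qed

\medskip
Unlike part~3, part~2 needs randomness or a hypothesis. The next theorem shows what removing both would entail. Recall that $L\in\CeqP$ if there are $f,g\in\#\mathrm P$ such that $w\in L$ exactly when $f(w)=g(w)$. The inclusion $\mathrm{NP}\subseteq\CeqP$ fails relative to an oracle~\cite{Tor91}. The proof adapts the inclusion--exclusion argument of Lov\'asz and M\"uller for edge reconstruction~\cite{Lov72,Mul77}.

\begin{theorem}\label{t:ceqp}
For every language $\Gamma$, $\ISO(\Gamma)$ is in $\CeqP$. Hence, if some $\ISO(\Gamma)$ is {\rm NP}-hard under many-one reductions, then $\mathrm{NP}\subseteq\CeqP$.
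\end{theorem}

\begin{proof}
Let $n=|X|$ and $k=n^2+1$. For a $k$-tuple $\bar h$ of assignments, let $N_S(\bar h)$ be the number of permutations $\pi$ such that all members of $\bar h$ satisfy $\pi(S)$. If $S\cong U$, then $N_S=N_U$.

Suppose that $S\not\cong U$. For $Z,T\subseteq D^X$, put
\[\omega(Z)=|\{\pi:\Sol(\pi(S))=Z\}|-|\{\pi:\Sol(\pi(U))=Z\}|,\qquad
\Omega(T)=\sum_{Z\supseteq T}\omega(Z).\]
The support of $\omega$ is nonempty and has at most $2\cdot n!$ members. We have $\Omega(\emptyset)=0$, while $\Omega(Z)\neq0$ for a maximal member $Z$ of the support. Choose $T$ minimal with $\Omega(T)\neq0$. For every $T'\subseteq T$, inclusion--exclusion gives
\[\sum_{Z:\,Z\cap T=T'}\omega(Z)=\sum_{T'\subseteq T''\subseteq T}(-1)^{|T''\setminus T'|}\Omega(T'')=\pm\Omega(T)\neq0.\]
So the support has at least $2^{|T|}$ members, and $1\leq|T|\leq k$. Listing $T$ with repetitions gives a tuple $\bar h$ with $N_S(\bar h)-N_U(\bar h)=\Omega(T)\neq0$.

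Thus $S\cong U$ if and only if $\sum_{\bar h}(N_S(\bar h)-N_U(\bar h))^2=0$, that is,
\[\sum_{\bar h}\bigl(N_S(\bar h)^2+N_U(\bar h)^2\bigr)=2\sum_{\bar h}N_S(\bar h)N_U(\bar h).\]
Both sides are $\#\mathrm P$ functions.
\qed
\end{proof}

Finally, part~2 of Theorem~\ref{t:hard} does not extend to all non-separable languages.

\begin{proposition}\label{p:example}
There is a non-separable language $\Gamma$, consisting of one binary relation on six elements, with $\ISO(\Gamma)\in\mathrm{coNP/poly}$. This problem is not {\rm NP}-hard under bounded-error randomized reductions unless the polynomial hierarchy collapses.
\end{proposition}

\begin{proof}
On $\{1,2,3\}\times\{0,1\}$, let $E$ relate $(i,a)$ to $(j,b)$ when $i\neq j$ and $ab=0$. This graph is homomorphically equivalent to a triangle. So it has no WNU polymorphism, and $\Gamma=\{E\}$ is not separable.

An instance is a graph, possibly with loops. A solution is a proper 3-coloring together with an independent set. If the graph is 3-colorable, its solutions determine its independent sets and hence its edges. So two instances are non-isomorphic exactly when their graphs are non-isomorphic and at least one of them is 3-colorable.

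Graph non-isomorphism is in $\mathrm{AM}\subseteq\mathrm{NP/poly}$~\cite{GMW91,GS86}, so this condition is in NP/poly. NP-hardness under randomized reductions would give $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, which collapses the hierarchy~\cite{Yap83}.
\qed
\end{proof}

Unless the polynomial hierarchy collapses, the third case of Theorem~\ref{t:iso} therefore contains at least two different degrees. We leave open whether every problem in that case is either in coNP/poly or $\PNP$-complete under randomized reductions.

\begin{thebibliography}{99}\small

\bibitem{AT00} M.~Agrawal and T.~Thierauf. The formula isomorphism problem. \emph{SIAM J. Comput.} 30, 2000.

\bibitem{BP75} K.~Baker and A.~Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143, 1975.

\bibitem{BH05} M.~Bauland and E.~Hemaspaandra. Isomorphic implication. \emph{MFCS} 2005. arXiv:cs/0412062.

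\bibitem{Bod90} H.~Bodlaender. Polynomial algorithms for graph isomorphism and chromatic index on partial $k$-trees. \emph{J. Algorithms} 11, 1990.

\bibitem{BHRV02} E.~B\"ohler, E.~Hemaspaandra, S.~Reith, and H.~Vollmer. Equivalence and isomorphism for Boolean constraint satisfaction. \emph{CSL} 2002. arXiv:cs/0202036.

\bibitem{BHRV04} E.~B\"ohler, E.~Hemaspaandra, S.~Reith, and H.~Vollmer. The complexity of Boolean constraint isomorphism. \emph{STACS} 2004.

\bibitem{BRS98} B.~Borchert, D.~Ranjan, and F.~Stephan. On the computational complexity of some classical equivalence relations on Boolean functions. \emph{Theory Comput. Syst.} 31, 1998.

\bibitem{BCV12} S.~Bova, H.~Chen, and M.~Valeriote. On the expression complexity of equivalence and isomorphism of primitive positive formulas. \emph{Theory Comput. Syst.} 50, 2012.

\bibitem{BCV13} S.~Bova, H.~Chen, and M.~Valeriote. Generic expression hardness results for primitive positive formula comparison. \emph{Inform. Comput.} 222, 2013.

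\bibitem{Bul17} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. \emph{FOCS} 2017. arXiv:1703.03021.

\bibitem{BJK05} A.~Bulatov, P.~Jeavons, and A.~Krokhin. Classifying the complexity of constraints using finite algebras. \emph{SIAM J. Comput.} 34, 2005.

\bibitem{BuHa91} S.~Buss and L.~Hay. On truth-table reducibility to SAT. \emph{Inform. Comput.} 91, 1991.

\bibitem{CFI92} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.

\bibitem{IMP26} \emph{A Dichotomy Theorem for CSP-Based Ideal Membership}. Preprint, arXiv:2612.40016.

\bibitem{FHH99} T.~Feder, P.~Hell, and J.~Huang. List homomorphisms and circular arc graphs. \emph{Combinatorica} 19, 1999.

\bibitem{FV98} T.~Feder and M.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.} 28, 1998.

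\bibitem{Gei68} D.~Geiger. Closed systems of functions and predicates. \emph{Pacific J. Math.} 27, 1968.

\bibitem{GMW91} O.~Goldreich, S.~Micali, and A.~Wigderson. Proofs that yield nothing but their validity. \emph{J. ACM} 38, 1991.

\bibitem{GS86} S.~Goldwasser and M.~Sipser. Private coins versus public coins in interactive proof systems. \emph{STOC} 1986.

\bibitem{HJ16} L.~Ham and M.~Jackson. All or nothing: toward a promise problem dichotomy for constraint problems. arXiv:1611.00886.

\bibitem{KvM02} A.~Klivans and D.~van Melkebeek. Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses. \emph{SIAM J. Comput.} 31, 2002.

\bibitem{Lov72} L.~Lov\'asz. A note on the line reconstruction problem. \emph{J. Combin. Theory Ser. B} 13, 1972.

\bibitem{MM08} M.~Mar\'oti and R.~McKenzie. Existence theorems for weakly symmetric operations. \emph{Algebra Universalis} 59, 2008.

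\bibitem{Mul77} V.~M\"uller. The edge reconstruction hypothesis is true for graphs with more than $n\log_2 n$ edges. \emph{J. Combin. Theory Ser. B} 22, 1977.

\bibitem{Nor05} G.~Nordh. The complexity of equivalence and isomorphism of systems of equations over finite groups. \emph{Theoret. Comput. Sci.} 345, 2005.

\bibitem{Post41} E.~Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Princeton University Press, 1941.

\bibitem{Sch78} T.~Schaefer. The complexity of satisfiability problems. \emph{STOC} 1978.

\bibitem{Tor91} J.~Tor\'an. Complexity classes defined by counting quantifiers. \emph{J. ACM} 38, 1991.

\bibitem{VV86} L.~Valiant and V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 1986.

\bibitem{Wag87} K.~Wagner. More complicated questions about maxima and minima, and some closures of NP. \emph{Theoret. Comput. Sci.} 51, 1987.

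\bibitem{Wag90} K.~Wagner. Bounded query classes. \emph{SIAM J. Comput.} 19, 1990.

\bibitem{Yap83} C.~Yap. Some consequences of non-uniform conditions on uniform classes. \emph{Theoret. Comput. Sci.} 26, 1983.

\bibitem{Zhu20} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020. arXiv:1704.01914.

\bibitem{Zhu21} D.~Zhuk. Strong subalgebras and the constraint satisfaction problem. arXiv:2005.00593.

\end{thebibliography}
\end{document}
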